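\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TT}{{\mathcal T}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Seq}{\mathrm{Seq}}

\title{On wide Aronszajn trees with little or no MA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A wide $\kappa$-Aronszajn tree is a tree of height and size $\kappa$ with no branch of length $\kappa$. D\v zamonja and Shelah showed that for $\kappa=\aleph_1$, the axiom $MA(\omega_1)$ prevents such a tree from being universal under weak embeddings. We extend their theorem to all regular uncountable $\kappa<2^{\aleph_0}$ with $\cf([\kappa]^{\aleph_0},\subseteq)=\kappa$, and we show that above $\aleph_1$ no forcing axiom is needed. In particular, ZFC proves that there is no universal wide $\aleph_n$-Aronszajn tree if $n<\omega$ and $\aleph_1<\aleph_n<2^{\aleph_0}$.

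At $\aleph_1$ we reduce $MA(\omega_1)$ to a strictly weaker assumption, Suslin's Hypothesis together with the axiom for posets of precaliber $\aleph_1$. We also show that it can be replaced by $\mathfrak d=\aleph_1$ or by club guessing of order type $\omega^2$, and that no ccc extension of a model of $CH$ has a universal wide Aronszajn tree.
\end{abstract}

\maketitle

\section{Introduction}

For a regular uncountable cardinal $\kappa$, let $\TT_\kappa$ be the class of trees of height and size $\kappa$ which have no branch of length $\kappa$. Its members are the \emph{wide $\kappa$-Aronszajn trees}. When $\kappa=\aleph_1$ we write $\TT$ and speak of \emph{wide Aronszajn trees}. We compare trees in the following way.

\begin{definition}
A \emph{weak embedding} of a tree $S$ into a tree $T$ is a function $f:S\to T$ such that $x<_Sy$ implies $f(x)<_Tf(y)$. We write $S\le T$ if there is one. A tree $T\in\TT_\kappa$ is \emph{universal} if $S\le T$ for all $S\in\TT_\kappa$.
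\end{definition}

A weak embedding need not be injective, so a negative answer to the universality question for $\le$ is also a negative answer for the stronger notions of embedding. If $\kappa^{<\kappa}=\kappa$, an argument of Kurepa gives such an answer. D\v zamonja and Shelah \cite{DS} obtained one for $\kappa=\aleph_1$ from $MA(\omega_1)$, settling a question of Mekler and V\"a\"an\"anen \cite{MV}. We extend their theorem to other cardinals, and we weaken or remove its hypothesis.

The first result, Theorem \ref{general}, derives the non-existence of a universal tree from cardinal arithmetic, a covering property and a guessing principle. For $\kappa>\aleph_1$ below the continuum, the guessing principle follows from the covering property. The covering property always holds below $\aleph_\omega$, and it holds at all regular uncountable cardinals unless $0^\sharp$ exists. Thus ZFC alone proves, for instance, that if $2^{\aleph_0}>\aleph_2$ then $\TT_{\aleph_2}$ has no universal element. The same theorem applies to $\theta^{++},\theta^{+++},\dots$ below $2^\theta$ whenever $\theta^{<\theta}=\theta$.

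At $\aleph_1$ some hypothesis is needed, by a consistency result recalled in \S\ref{facts}. Theorem \ref{omegaone} lists several that suffice, among them $\mathfrak d=\aleph_1$ and club guessing of order type $\omega^2$. It also shows that a finite support ccc iteration with length of cofinality at least $\aleph_2$ never yields a universal tree, whatever its non-trivial iterands are. So in the usual models of $MA$, the axiom itself is not the reason for the failure of universality. Theorem \ref{fragment} obtains the conclusions of \cite{DS} from a strictly weaker fragment of $MA(\omega_1)$. These results are collected in the main theorem, Theorem \ref{main}.

The idea of \S\S\ref{words}--\ref{guessing} is as follows. Given $T$, we build a tree $S$ whose branches copy pieces of branches of $T$ with a delay of one step. A weak embedding of $S$ into $T$ cannot map a sufficiently long delayed copy of a node to that same node. By copying several nodes in turn we can therefore forbid prescribed values to the embedding. By choosing which values to forbid, we make a node of $T$ record a given real, and $T$ has too few nodes to record them all.

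\section{Some facts about $(\TT_\kappa,\le)$}\label{facts}

Kurepa \cite{Ku} associated to each tree $T$ the tree $\sigma T$ of its ascending sequences and proved that $\sigma T\not\le T$. If $\kappa^{<\kappa}=\kappa$, the operation $\sigma$ preserves $\TT_\kappa$, and this gives the following (see also \cite{HV}).

\begin{theorem}[Kurepa]\label{kurepa}
If $\kappa^{<\kappa}=\kappa$, then $\TT_\kappa$ has no universal element.
\end{theorem}

Todor\v cevi\'c \cite{To,walks} introduced the shift $T^{(1)}$ of a tree and showed that under $MA(\omega_1)$ every Aronszajn tree weakly embeds into a coherent one, and that there is no universal Aronszajn tree. The result we improve is its counterpart for wide trees.

\begin{theorem}[D\v zamonja and Shelah \cite{DS}]\label{dsthm}
Assume $MA(\omega_1)$. Then $\TT$ has no universal element. Moreover, every $T\in\TT$ weakly embeds into a coherent Aronszajn tree, and no $T\in \TT$ weakly embeds all Aronszajn trees.
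\end{theorem}

As reported in \cite{DS}, Todor\v cevi\'c observed that his methods also apply to wide trees. To our knowledge, Theorem \ref{dsthm} has been the only non-existence theorem for weak embeddings that applies when $\kappa^{<\kappa}>\kappa$. In the other direction there is the following.

\begin{theorem}[Ben-Neria, Kivim\"aki, Magidor and V\"a\"an\"anen \cite{BKMV}; Kivim\"aki \cite{Ki} for $\mu=\aleph_0$]\label{con}
If $\mu$ is regular and there is a weakly compact cardinal above $\mu$, then in some forcing extension $\TT_{\mu^+}$ has an element which is universal, even for injective embeddings.
\end{theorem}

Club guessing was first applied to universality by Kojman and Shelah \cite{KS}, who proved in ZFC that there is no universal linear order of regular size $\kappa$ if $\aleph_1<\kappa<2^{\aleph_0}$. D\v zamonja and V\"a\"an\"anen \cite{DV} applied it to trees. They showed that club guessing at $\omega_1$ and the failure of $CH$ rule out a universal element of $\TT$ for embeddings which preserve the heights of meets. Both proofs attach invariants to elements and count them, and we borrow this strategy. The invariants themselves do not survive a weak embedding, which may identify incomparable nodes. The construction in \S\ref{words}, a relative of Kurepa's $\sigma$ and of Todor\v cevi\'c's shift, is designed to overcome this.

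We shall quote one theorem of pcf theory. It is not needed for $\kappa<\aleph_\omega$.

\begin{theorem}[Shelah \cite{Sh420,Sh580}]\label{shelah}
For every uncountable cardinal $\kappa$ there is a stationary subset of $[\kappa]^{\aleph_0}$ of size $\cf([\kappa]^{\aleph_0},\subseteq)$.
\end{theorem}

\section{Words over a tree and their basic properties}\label{words}

In this section $\theta<\kappa$ are regular infinite cardinals such that $|\alpha|^{<\theta}<\kappa$ for all $\alpha<\kappa$. Hence $\kappa^{<\theta}=\kappa$. The main case is $\theta=\omega$, where the arithmetic assumption is automatic.

\begin{notation}\label{nota}
(1) Our trees are sets of sequences, closed under initial segments and ordered by end-extension. The length of $u$ is $\lg(u)$. Nothing is lost by this. Given $T_0\in\TT_\kappa$, send each $t\in T_0$ to the increasing enumeration of $\{s:s\le_{T_0} t\}$ and close the image under initial segments. The result is a tree $T\in\TT_\kappa$ with $T_0\le T$, so a tree which does not weakly embed into $T$ does not weakly embed into $T_0$.

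(2) If $f$ is a weak embedding, then so is $s\mapsto f(s)\rest\lg(s)$. We therefore assume that all weak embeddings preserve lengths, so that $f(s\rest\beta)=f(s)\rest\beta$.

(3) Given $T\in\TT_\kappa$, we fix a node $d_\beta\in T$ of length $\beta$ for each $\beta<\kappa$. We also fix a \emph{rank} function $\rk:T\to\kappa$ which is at most two-to-one and satisfies $\rk(d_\beta)=\beta$ and $\rk(u)\ge\lg(u)$.
\end{notation}

\begin{definition}
A \emph{word} over $T$ is a sequence $w=\langle u_i:i<\ell\rangle$ of nodes of $T$ of strictly increasing lengths, where $\ell\le\theta$. The $u_i$ are its \emph{letters}, and $w$ is \emph{short} if $\ell<\theta$. We put $\rk(w)=\sup_{i<\ell}\rk(u_i)$. The sequence $s_w$ has length $\sup_{i<\ell}\lg(u_i)$ and is given by
\[
s_w(\xi)=u_i\rest\xi,\quad\text{where $i$ is least such that }\xi<\lg(u_i).
\]
Let $\Sigma=\{s_w:w\text{ is short}\}$. For a set $W$ of words let $S_W=\Sigma\cup\{s_w:w\in W\}$.
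\end{definition}

The delay is that $s_w(\xi)$ reveals $u_i\rest\xi$ but not $u_i(\xi)$. Note that $\lg(s_w)\le\rk(w)$, and that $s_v\subseteq s_w$ if $v$ is an initial part of $w$.

\begin{lemma}\label{inclass}
If $|W|\le\kappa$, then $S_W\in\TT_\kappa$.
\end{lemma}

\begin{proof}
Let $w=\langle u_i:i<\ell\rangle$ and $\beta<\lg(s_w)$, and let $i$ be least with $\beta\le\lg(u_i)$. Then $s_w\rest\beta=s_v$ for the short word $v=\langle u_j:j<i\rangle\cat\langle u_i\rest\beta\rangle$. So $S_W$ is closed under initial segments. It has height $\kappa$ and size $\kappa^{<\theta}=\kappa$.

Suppose that $b$ is the union of a branch of length $\kappa$, and let $\beta<\kappa$ have cofinality $\theta$. Then $b\rest\beta=s_w$ for a short word $w$. Since $\cf(\beta)=\theta$, this word has a last letter, and the lengths of its other letters are bounded by some $\alpha<\beta$. Hence $\{b(\xi):\alpha\le\xi<\beta\}$ is a chain in $T$. By Fodor's Lemma one $\alpha$ works for unboundedly many $\beta$. Then $\{b(\xi):\alpha\le\xi<\kappa\}$ is a chain of size $\kappa$ in $T$, a contradiction.
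\end{proof}

For the rest of the section let $f:\Sigma\to T$ be a weak embedding. We write $f(w)$ for $f(s_w)$ and $w\cat u$ for $w\cat\langle u\rangle$.

\begin{lemma}\label{fixed}
For each short word $w$ there is $h(w)<\kappa$, with $h(w)>\lg(s_w)$, such that $f(w\cat u)\neq u$ for all $u\in T$ of length at least $h(w)$.
\end{lemma}

\begin{proof}
It suffices to show that the nodes $u$ with $\lg(u)>\lg(s_w)$ and $f(w\cat u)=u$ form a chain, since the lengths in a chain of $T$ are bounded below $\kappa$. Suppose that $u$ and $v$ are two incomparable such nodes, and let $\xi$ be least with $u(\xi)\ne v(\xi)$. Then $u\rest\eta=v\rest\eta$ for all $\eta\le\xi$, so
\[
s_{w\cat u}\rest(\xi+1)=s_{w\cat v}\rest(\xi+1).
\]
Applying $f$ gives $u\rest(\xi+1)=v\rest(\xi+1)$, a contradiction.
\end{proof}

\begin{definition}
(1) $D_f$ is the set of limit ordinals $\delta<\kappa$ such that $h(w)<\delta$ and $\rk(f(w))<\delta$ for every short word $w$ with $\rk(w)<\delta$.

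(2) For $u\in T$ and $\beta<\beta'<\kappa$ with $\beta\le\lg(u)$, let
\[
u[\beta,\beta']=\begin{cases}u\rest\beta&\text{if }\rk(u\rest\beta)<\beta',\\ d_\beta&\text{otherwise.}\end{cases}
\]
\end{definition}

For each $\alpha<\kappa$ there are fewer than $\kappa$ short words of rank at most $\alpha$, so $D_f$ is a club of $\kappa$. The node $u[\beta,\beta']$ does not depend on $f$. It has length $\beta$ and rank less than $\beta'$.

\begin{lemma}[Avoidance Lemma]\label{avoid}
Suppose that $\alpha<\beta<\beta'<\kappa$ and that $D_f$ meets both $(\alpha,\beta]$ and $(\beta,\beta']$. Let $w$ be a short word with $\rk(w)\le\alpha$, and let $u\in T$ have length at least $\beta$. Then
\[
f(w\cat u[\beta,\beta'])\neq u\rest\beta .
\]
\end{lemma}

\begin{proof}
As $D_f$ meets $(\alpha,\beta]$, we have $h(w)<\beta$. So if $\rk(u\rest\beta)<\beta'$, Lemma \ref{fixed} applies. Otherwise the word in question is $w\cat d_\beta$, which has rank $\beta$. As $D_f$ meets $(\beta,\beta']$, we get $\rk(f(w\cat d_\beta))<\beta'\le\rk(u\rest\beta)$.
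\end{proof}

\section{Grids and the non-existence of a universal element in ZFC}\label{zfc}

Our goal here is the following theorem. The two principles in it are defined just below.

\begin{theorem}\label{general}
Let $\kappa$ be regular, let $\theta=\theta^{<\theta}<\kappa<2^\theta$, and suppose that $|\alpha|^{<\theta}<\kappa$ for all $\alpha<\kappa$. Assume $\Cov(\kappa,\theta)$, and assume that either $\theta^+<\kappa$ or $\Gr(\kappa,\theta)$ holds. Then for every $T\in\TT_\kappa$ there is $S\in\TT_\kappa$ with $S\not\le T$.
\end{theorem}

We first discuss the principles, then prove a lemma on coding, and then construct $S$.

\begin{definition}\label{principles}
(1) $\Cov(\kappa,\theta)$ states that there is $\NN\subseteq[\kappa]^\theta$ with $|\NN|\le\kappa$ such that for every $a\in[\kappa]^{\le\theta}$ and any finitely many functions from ${}^{<\theta}\kappa$ to $\kappa$, some $N\in\NN$ includes $a$ and is closed under these functions.

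(2) A \emph{ladder} is a strictly increasing sequence $c=\langle c_j:j<\theta\rangle$ in $\kappa$. It is \emph{$D$-sparse} if $D$ meets $(c_j,c_{j+1}]$ for every $j<\theta$.

(3) A \emph{grid} $G$ consists of a strictly increasing sequence $\langle\delta_i:i<\theta\rangle$ in $\kappa$ and, for each $i<\theta$, a finite set $L_i$ of ladders with values in $(\delta_i,\delta_{i+1})$. Of any two ladders in $L_i$, one must lie entirely below the other. The grid \emph{catches} $D$ if every $L_i$ contains a $D$-sparse ladder.

(4) $\Gr(\kappa,\theta)$ states that there is a family of at most $\kappa$ grids such that every club of $\kappa$ is caught by one of them.
\end{definition}

\begin{remark}\label{settogrid}
A set $\{a_\xi:\xi<\theta\cdot\theta\}\subseteq\kappa$, enumerated increasingly, determines a grid which catches all its supersets. Take $\delta_i=a_{\theta\cdot i}$, and let $\langle a_{\theta\cdot i+1+j}:j<\theta\rangle$ be the only ladder in $L_i$.
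\end{remark}

\begin{lemma}\label{cov}
{\rm (1)} If $\theta^{<\theta}=\theta$ and $n<\omega$, then $\Cov(\theta^{+n},\theta)$ holds.

{\rm (2)} If $\cf([\kappa]^{\aleph_0},\subseteq)=\kappa$, then $\Cov(\kappa,\omega)$ holds.
\end{lemma}

\begin{proof}
(1) For $n=0$ take $\NN=\{\theta\}$. Suppose that the statement holds for $\mu=\theta^{+n}$. Transfer a witness to each $\beta\in[\mu,\mu^+)$ by a bijection, and let $\NN$ be the union of these families. Since $\mu^{<\theta}=\mu$, for any given $a$ and functions there is $\beta\in[\mu,\mu^+)$ which includes $a$ and is closed under the functions. So $\NN$ is a witness for $\mu^+$.

(2) Use the stationary set given by Theorem \ref{shelah}.
\end{proof}

The next lemma is a version of Shelah's club guessing argument (see \cite{KS}).

\begin{lemma}\label{guess}
If $\kappa>\theta^+$ is regular, then $\Cov(\kappa,\theta)$ implies $\Gr(\kappa,\theta)$.
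\end{lemma}

\begin{proof}
Let $\NN$ witness $\Cov(\kappa,\theta)$. By Remark \ref{settogrid} it suffices to find a club $E$ such that for every club $D$ there is $N\in\NN$ for which $N\cap E$ is included in $D$ and has order type at least $\theta\cdot\theta$.

Suppose that each club $E$ has a counterexample $D(E)$. Define clubs $E_\xi$ for $\xi\le\theta^+$ by $E_0=\kappa$ and $E_{\xi+1}=E_\xi\cap D(E_\xi)$, taking intersections at limits. Choose $N\in\NN$ containing the first $\theta\cdot\theta$ elements of $E_{\theta^+}$. Since $|N|=\theta$, there is $\xi<\theta^+$ with $N\cap E_\xi=N\cap E_{\xi+1}$. This set is included in $D(E_\xi)$ and has order type at least $\theta\cdot\theta$, a contradiction.
\end{proof}

Let $\Seq$ be the set of sequences in ${}^{<\theta}\theta$ of successor length. Call $F:\Seq\to\theta$ \emph{progressive} if $F(\sigma)\ge\sigma(i)$ whenever $\lg(\sigma)=i+1$. For $z\in{}^\theta\theta$ put
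\[
F^*(z)=\langle F(z\rest(i+1)):i<\theta\rangle .
\]

\begin{lemma}[Coding Lemma]\label{coding}
Suppose that $\theta=\theta^{<\theta}\le\kappa<2^\theta$ and that $X\subseteq{}^\theta\theta$ has size at most $\kappa$. Then there is $Z\subseteq{}^\theta\theta$ of size at most $\kappa$ such that no progressive $F$ satisfies $F^*[Z]\subseteq X$.
\end{lemma}

\begin{proof}
If some $z\in{}^\theta\theta$ is not pointwise below any member of $X$, let $Z=\{z\}$. So suppose that $X$ is cofinal in ${}^\theta\theta$ under the pointwise order. As $|\Seq|=\theta$, there is then a family $\HH$ of at most $\kappa$ functions which is pointwise cofinal in ${}^{\Seq}\theta$.

For $g\in\HH$ and $r\in{}^\theta2$ define $z=z_{g,r}$ by recursion:
\[
z(i)=\begin{cases}0&\text{if }r(i)=0,\\ g((z\rest i)\cat\langle0\rangle)+1&\text{if }r(i)=1.\end{cases}
\]
Say that a pair $(g,x)\in\HH\times{}^\theta\theta$ \emph{codes} $r$ if for all $i<\theta$,
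\[
r(i)=1\iff x(i)>g((z_{g,r}\rest i)\cat\langle0\rangle).
\]
Since $z_{g,r}\rest i$ depends only on $g$ and $r\rest i$, a pair codes at most one $r$. As $\kappa<2^\theta$, we can fix $r$ which is coded by no pair in $\HH\times X$. Let $Z=\{z_{g,r}:g\in\HH\}$.

Let $F$ be progressive. Choose $g\in\HH$ with $g\ge F$, and let $z=z_{g,r}$ and $x=F^*(z)$. If $r(i)=0$, then $x(i)=F((z\rest i)\cat\langle0\rangle)\le g((z\rest i)\cat\langle0\rangle)$. If $r(i)=1$, then $x(i)\ge z(i)>g((z\rest i)\cat\langle0\rangle)$. So $(g,x)$ codes $r$, and hence $x\notin X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Note that $\theta$ is regular, so \S\ref{words} applies. By Lemma \ref{guess}, in either case there is a family $\GG$ witnessing $\Gr(\kappa,\theta)$. Since $|T|=\kappa$, we may take a witness $\NN$ to $\Cov(\kappa,\theta)$ consisting of subsets of $T$. For each $N\in\NN$ fix a bijection $e_N:\theta\to N$.

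Let $G=\langle\delta_i,L_i:i<\theta\rangle\in\GG$, $N\in\NN$ and $z\in{}^\theta\theta$. We define a word $w(G,N,z)$ as a concatenation of $\theta$ blocks. To form block $i$, go through the ladders $c\in L_i$ in increasing order. For each of them write down, in increasing order of $j$, the letters
\begin{equation}\label{letter}
e_N(j)[c_{2j+1},c_{2j+2}]\quad\text{for those $j<z(i)$ with }\lg(e_N(j))=\delta_{i+1}.
\end{equation}
Here $2j$ is the ordinal product $2\cdot j$. After the last ladder, end the block with the letter $d_{\delta_{i+1}}$.

Each block has fewer than $\theta$ letters and the lengths of the letters increase, so this is a word. The letter \eqref{letter} has rank less than $c_{2j+2}$, and all letters in block $i$ have rank at most $\delta_{i+1}$. It follows that
\begin{equation}\label{before}
\text{every letter which precedes the letter \eqref{letter} has rank at most }c_{2j}.
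\end{equation}
The first $i+1$ blocks form a short word which, for fixed $G$ and $N$, depends only on $\sigma=z\rest(i+1)$. We denote it by $w_\sigma$. The sequence $s_{w_\sigma}$ has length $\delta_{i+1}$.

Let $X$ be the set of $x\in{}^\theta\theta$ for which there are $G\in\GG$, $N\in\NN$ and $t\in T$ such that, for all $i<\theta$, the node $e_N(x(i))$ is the initial segment of $t$ of length $\delta_{i+1}$. A triple $(G,N,t)$ gives at most one $x$, so $|X|\le\kappa$. Let $Z$ be given for $X$ by Lemma \ref{coding}, and put
\[
W=\{w(G,N,z):G\in\GG,\ N\in\NN,\ z\in Z\},\qquad S=S_W .
\]
By Lemma \ref{inclass}, $S\in\TT_\kappa$.

Suppose for a contradiction that $f:S\to T$ is a weak embedding, and let $D_f$ be the club defined from $f\rest\Sigma$. Choose $G\in\GG$ which catches $D_f$. Then choose $N\in\NN$ such that
\begin{itemize}
\item $d_\beta\in N$ for each of the $\theta$ many ordinals $\beta$ which occur in $G$, either as some $\delta_i$ or in a ladder,
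\item $u\rest\lg(v)\in N$ whenever $u,v\in N$ and $\lg(v)\le\lg(u)$,
\item $f(w)\in N$ for every short word $w$ whose letters are in $N$.
\end{itemize}
For this $G$ and $N$, all letters of each $w_\sigma$ are in $N$. So we can define $F:\Seq\to\theta$ by $F(\sigma)=e_N^{-1}(f(w_\sigma))$.

\begin{claim}
$F$ is progressive.
\end{claim}

\begin{proof}
Suppose that $\lg(\sigma)=i+1$ and $j=F(\sigma)<\sigma(i)$. The node $u=e_N(j)=f(w_\sigma)$ has length $\delta_{i+1}$. Let $c\in L_i$ be $D_f$-sparse. By construction, $w_\sigma$ has an initial part of the form $v\cat u[c_{2j+1},c_{2j+2}]$, and $\rk(v)\le c_{2j}$ by \eqref{before}. Since $f$ preserves order and length,
\[
f(v\cat u[c_{2j+1},c_{2j+2}])=f(w_\sigma)\rest c_{2j+1}=u\rest c_{2j+1}.
\]
This contradicts Lemma \ref{avoid} for the ordinals $c_{2j}<c_{2j+1}<c_{2j+2}$.
\end{proof}

Now let $z\in Z$. Then $s_{w(G,N,z)}\in S$, and we let $t\in T$ be its image under $f$. For every $i<\theta$,
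\[
t\rest\delta_{i+1}=f(w_{z\rest(i+1)})=e_N(F(z\rest(i+1))).
\]
So $(G,N,t)$ witnesses that $F^*(z)\in X$. Thus $F^*[Z]\subseteq X$, contrary to the choice of $Z$.
\end{proof}

\section{Guessing at $\omega_1$}\label{guessing}

We now take $\theta=\omega$ and $\kappa=\omega_1$, and prove the following.

\begin{theorem}\label{omegaone}
Each of the following implies that $\TT$ has no universal element.
\begin{enumerate}
\item There is a family of $\aleph_1$ sets of order type $\omega^2$ such that every club of $\omega_1$ includes one of them.
\item $\mathfrak d=\aleph_1$, or more generally, the universe is a ccc extension of a model of $\mathfrak d=\aleph_1$.
\item $\operatorname{cov}(\mathcal M)>\aleph_1$, and there are ladders $c^\delta$ cofinal in $\delta$, for limit $\delta<\omega_1$, such that every club of $\omega_1$ includes one of them.
\item The universe is an extension by a finite support iteration of non-trivial ccc forcings whose length has cofinality at least $\aleph_2$.
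\end{enumerate}
\end{theorem}

The ladder system in (3) is the club guessing assumption of \cite{DV}. For (2) we need a lemma, which elaborates on the familiar way of obtaining sparse ladders from a dominating family.

\begin{lemma}\label{dom}
If $\mathfrak d=\aleph_1$, then $\Gr(\omega_1,\omega)$ holds.
\end{lemma}

\begin{proof}
For each limit $\varepsilon<\omega_1$ fix an increasing cofinal sequence $\langle\varepsilon(m):m<\omega\rangle$ and a bijection $\pi_\varepsilon:\omega\to\varepsilon$. Let $\HH\subseteq{}^\omega\omega$ be pointwise cofinal and of size $\aleph_1$, with $g(m)>m$ for all $g\in\HH$ and all $m$. We write $g^j$ for the $j$-th iterate of $g$.

For a limit $\delta<\omega_1$ and $g\in\HH$ we define a grid $G(\delta,g)$. Let $m_i=g^i(0)$ and $\delta_i=\delta(m_i)$. For each $k\le m_{i+1}$ such that $\varepsilon=\pi_\delta(k)$ is a limit ordinal in $(\delta_i,\delta_{i+1})$, put into $L_i$ one tail of $\langle\varepsilon(g^j(k)):j<\omega\rangle$. Choose this tail above $\delta_i$ and above the finitely many smaller ordinals $\varepsilon$ which are considered for $L_i$.

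Let $D$ be a club, let $D'$ be the set of its limit points, and let $\delta$ be a limit point of $D'$. Choose $g\in\HH$ so large that for every $m$,
\begin{itemize}
\item there is $k\le g(m)$ with $\pi_\delta(k)\in D'\cap(\delta(m),\delta(g(m)))$,
\item if $k\le m$ and $\varepsilon=\pi_\delta(k)\in D'$, then $D$ meets $(\varepsilon(m),\varepsilon(g(m))]$.
\end{itemize}
By the first condition with $m=m_i$, the set $L_i$ contains a ladder converging to a point of $D'$. By the second condition with $m=g^j(k)\ge k$, this ladder is $D$-sparse. So $G(\delta,g)$ catches $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{omegaone}]
In cases (1) and (2), $\Gr(\omega_1,\omega)$ holds. For (1) use Remark \ref{settogrid}. For (2) use Lemma \ref{dom} and the fact that every club of $\omega_1$ in a ccc extension includes a club of the ground model. If $CH$ fails, we apply Theorem \ref{general} and Lemma \ref{cov}(1). If $CH$ holds, we apply Theorem \ref{kurepa}.

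In cases (3) and (4) we fix $T\in\TT$ and define, for each limit $\delta<\omega_1$, a word $w_\delta$ with $\lg(s_{w_\delta})=\delta$. We let $S=S_W$ for the set $W$ of these words, so that $S\in\TT$, and we show that $S\not\le T$.

\smallskip
\noindent(3) Fix $\delta$ and write $c=c^\delta$. For $j<\omega$ let
\[
P_j=\{u\in T:\lg(u)=c_{2j+1}\text{ and }\rk(u)<\delta\},
\]
a non-empty countable set. Let $Y_\delta$ be the set of $t\in T$ of length $\delta$ with $t\rest c_{2j+1}\in P_j$ for all $j$. For $t\in Y_\delta$, the sequences $\langle u_j:j<\omega\rangle$ with $u_j\subseteq t$ for some $j$ form a dense open subset of $\prod_jP_j$. As $\operatorname{cov}(\mathcal M)>\aleph_1$, one sequence lies in all these sets. Fix it, and let
\[
w_\delta=\langle u_j[c_{2j+1},c_{2j+2}]:j<\omega\rangle .
\]

Suppose that $f:S\to T$ is a weak embedding. Choose $\delta$ with $c=c^\delta\subseteq D_f$, and let $t=f(s_{w_\delta})$. Then $\delta\in D_f$, so $t\rest c_{2j+1}=f(w_\delta\rest(j+1))$ has rank less than $\delta$ for every $j$. Hence $t\in Y_\delta$, and so $f(w_\delta\rest(j+1))=u_j$ for some $j$. Since $\rk(w_\delta\rest j)\le c_{2j}$, this contradicts Lemma \ref{avoid}.

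\smallskip
\noindent(4) We may assume that $T\subseteq{}^{<\omega_1}\omega_1$. Then $T$, $\rk$ and $\langle d_\beta:\beta<\omega_1\rangle$ belong to an intermediate model $V'$ of the iteration, and a later stage adds a Cohen real over $V'$. Let $\mathbb C_\delta\in V'$ be the countable poset of finite words of rank less than $\delta$, ordered by end-extension. Let $w_\delta$ be the union of a $V'$-generic filter on $\mathbb C_\delta$. By genericity, $\lg(s_{w_\delta})=\delta$.

Suppose that $f:S\to T$ is a weak embedding. Let $E\subseteq D_f$ be a club in $V'$, let $\delta$ be a limit point of $E$, and let $t=f(s_{w_\delta})\in T$. As $\delta\in D_f$, we have $\rk(t\rest\beta)<\delta$ whenever $\beta$ is the length of a letter of $w_\delta$, and so for unboundedly many $\beta<\delta$. Therefore the words in $\mathbb C_\delta$ of the form $v\cat(t\rest\beta)$, where $E$ meets $(\rk(v),\beta]$, form a dense set, and this set is in $V'$. One of them is an initial part of $w_\delta$. For this one, $f(v\cat(t\rest\beta))=t\rest\beta$ and $h(v)<\beta$, contradicting Lemma \ref{fixed}.
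\end{proof}

\section{Embedding into coherent trees under a fragment of MA}\label{frag}

We do not derive any of the assumptions of Theorem \ref{omegaone} from $MA(\omega_1)$, so a separate argument is needed to subsume Theorem \ref{dsthm}. A poset has \emph{precaliber $\aleph_1$} if each of its uncountable subsets has an uncountable subset in which any finitely many conditions have a common extension. We write $MA_{\rm pre}(\omega_1)$ for the restriction of $MA(\omega_1)$ to such posets. Suslin's Hypothesis $SH$ states that every uncountable tree has an uncountable chain or an uncountable antichain. A tree of sequences is \emph{coherent} if any two nodes of the same length differ at only finitely many places.

\begin{theorem}\label{fragment}
Assume $SH+MA_{\rm pre}(\omega_1)$. Then for every $T\in\TT$ there is a coherent Aronszajn tree $U$ such that $T\le U$ and $U\not\le T$.
\end{theorem}

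\begin{remark}\label{strict}
The assumption is strictly weaker than $MA(\omega_1)$. Indeed, posets of precaliber $\aleph_1$ are ccc in all finite powers, and so are the specialising posets of \cite{BMR}. So the assumption follows from the restriction of $MA(\omega_1)$ to posets that are ccc in all finite powers. Peng \cite{Pe} proved that this restriction does not imply $MA(\omega_1)$.
\end{remark}

The forcing below is modelled on Todor\v cevi\'c's embedding of Aronszajn trees into coherent trees \cite[\S4.3]{walks}. What we add is that under $SH$ it has precaliber $\aleph_1$ for every wide Aronszajn tree.

\begin{definition}
For $T\in\TT$, the conditions of $\mathbb P(T)$ are the triples $p=(H_p,X_p,c_p)$ such that:
\begin{enumerate}
\item $H_p\subseteq\omega_1$ and $X_p\subseteq T$ are finite, and $\lg(t)\in H_p$ for all $t\in X_p$,
\item if $t\in X_p$, $\xi\in H_p$ and $\xi<\lg(t)$, then $t\rest\xi\in X_p$,
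\item $c_p:X_p\to\omega$ is injective on chains.
\end{enumerate}
A condition $q$ extends $p$ if $H_p\subseteq H_q$, $c_p\subseteq c_q$, and
\[
c_q(t\rest\xi)=c_q(t'\rest\xi)
\]
whenever $t,t'\in X_p$ have the same length and $\xi\in H_q\setminus H_p$ is less than this length.
\end{definition}

Extension is transitive, by clause (2).

\begin{lemma}\label{generic}
Each set $\{p:t\in X_p\}$, for $t\in T$, is dense. If a filter meets all of them, then the union $c:T\to\omega$ of its functions $c_p$ is injective on chains, and any $t,t'\in T$ of the same length satisfy $c(t\rest\xi)=c(t'\rest\xi)$ for all but finitely many $\xi<\lg(t)$.
\end{lemma}

\begin{proof}
Let $p$ and $t$ be given. If $\lg(t)\notin H_p$, first add $\lg(t)$ to $H_p$, add to $X_p$ the restrictions of its longer members to this length, and give all these restrictions the same unused value. Then add whichever of $t$ and its restrictions to the levels in $H_p$ are still missing, with distinct unused values. This proves density.

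Given $t$ and $t'$ of the same length, take $p$ in the filter with $t,t'\in X_p$. If $\xi<\lg(t)$ and $\xi\notin H_p$, take $q$ in the filter which extends $p$ and has $t\rest\xi\in X_q$. Then $\xi\in H_q\setminus H_p$, so $c(t\rest\xi)=c(t'\rest\xi)$. Injectivity on chains is clear.
\end{proof}

The next lemma is a standard refinement under $SH$ of the lemma of \cite{BMR}. The same thinning is used for Aronszajn trees in \cite[\S3]{MT}. We include the proof for wide trees.

\begin{lemma}\label{thin}
Assume $SH$. Let $T\in\TT$, and for $\alpha<\omega_1$ let $a_\alpha\subseteq T$ be a finite set of nodes of length at least $\alpha$. Then there is an uncountable $I\subseteq\omega_1$ such that for distinct $\alpha,\beta\in I$, every member of $a_\alpha$ is incomparable with every member of $a_\beta$.
\end{lemma}

\begin{proof}
For limit $\alpha$ let $b_\alpha=\{t\rest\alpha:t\in a_\alpha\}$. Restriction to some $\gamma<\alpha$ is injective on $b_\alpha$. By Fodor's Lemma, $\gamma$ and $n=|b_\alpha|$ are constant on an uncountable set $I$. We may assume that the sets $\{x\rest\gamma:x\in b_\alpha\}$, for $\alpha\in I$, form a $\Delta$-system. Enumerate each $b_\alpha$ as $\{x^i_\alpha:i<n\}$ so that the node which extends a given member of the root has the same index for all $\alpha$. Then $x^i_\alpha$ and $x^j_\beta$ are incomparable whenever $i\ne j$.

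For each $i$, the set $\{x^i_\alpha:\alpha\in I\}$ is an uncountable tree with no uncountable chain. Applying $SH$ $n$ times, we shrink $I$ so that all these sets are antichains. If $t\in a_\alpha$ and $t'\in a_\beta$ were comparable for distinct $\alpha,\beta\in I$, then $t\rest\alpha$ and $t'\rest\beta$ would be comparable too, which we have excluded.
\end{proof}

\begin{lemma}\label{precal}
Assume $SH$. Then $\mathbb P(T)$ has precaliber $\aleph_1$.
\end{lemma}

\begin{proof}
Let $(H_\alpha,X_\alpha,c_\alpha)$ be conditions for $\alpha<\omega_1$. After thinning and reindexing, we may assume that the $H_\alpha$ form a $\Delta$-system with root $R$, and that all elements of $H_\alpha\setminus R$ are at least $\alpha$ and lie above $R$. We may also assume that the $X_\alpha$ form a $\Delta$-system on whose root the $c_\alpha$ agree. Apply Lemma \ref{thin} to $a_\alpha=\{t\in X_\alpha:\lg(t)\notin R\}$ to obtain $I$.

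Let $J\subseteq I$ be finite. Put $H=\bigcup_{\alpha\in J}H_\alpha$, and let $X$ be the closure of $\bigcup_{\alpha\in J}X_\alpha$ under restrictions to the levels in $H$. Call a member of $X$ \emph{new} if it is not in $\bigcup_{\alpha\in J}X_\alpha$. We claim that
\begin{equation}\label{new}
\text{if $\beta\in J$, $t\in X_\beta$, $\xi\in H\setminus H_\beta$ and $\xi<\lg(t)$, then $t\rest\xi$ is new.}
\end{equation}
Indeed, $\xi$ lies above $R$, so $t\in a_\beta$. If $t\rest\xi\in X_\alpha$ for some $\alpha\in J$, then $\alpha\ne\beta$ and $t\rest\xi\in a_\alpha$, contrary to the choice of $I$.

Choose distinct numbers $m_\xi$, for $\xi\in H$, outside the ranges of the $c_\alpha$ for $\alpha\in J$. Extend $\bigcup_{\alpha\in J}c_\alpha$ to $c:X\to\omega$ by giving each new node of length $\xi$ the value $m_\xi$. Suppose that $x\subsetneq y$ are in $X$. If one of them is new, then $c(x)\ne c(y)$. Otherwise $y\in X_\beta$ for some $\beta\in J$, and $\lg(x)\in H_\beta$ by \eqref{new}. So $x\in X_\beta$, and again $c(x)\neq c(y)$. Thus $(H,X,c)$ is a condition. By \eqref{new} it extends $(H_\beta,X_\beta,c_\beta)$ for every $\beta\in J$.
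\end{proof}

\begin{proof}[Proof of Theorem \ref{fragment}]
By Lemma \ref{precal} and $MA_{\rm pre}(\omega_1)$, there is a function $c$ as in Lemma \ref{generic}. For $t\in T$ let
\[
\pi(t)=\langle c(t\rest\xi):\xi<\lg(t)\rangle,
\]
and let $U=\pi[T]$. This is a coherent tree of height $\omega_1$ whose nodes are injective sequences of natural numbers. So its levels are countable and it has no uncountable branch. The map $\pi$ witnesses $T\le U$.

Suppose that $g:U\to T$ is a weak embedding. For each limit $\delta<\omega_1$ pick $u_\delta\in U$ of length $\delta$. By coherence, $u_\delta$ and $\pi(g(u_\delta))$ agree from some $\gamma<\delta$ on, that is,
\[
u_\delta(\xi)=c(g(u_\delta\rest\xi))\quad\text{for }\gamma\le\xi<\delta .
\]
By Fodor's Lemma and the countability of the levels of $U$, both $\gamma$ and $u_\delta\rest\gamma$ are constant on an uncountable set of $\delta$. The displayed recursion then shows that the corresponding $u_\delta$ form a chain, a contradiction.
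\end{proof}

\section{Conclusion}

We can now state the extension of Theorem \ref{dsthm} announced in the introduction.

\begin{theorem}\label{main}
Let $\kappa<2^{\aleph_0}$ be a regular uncountable cardinal such that $\cf([\kappa]^{\aleph_0},\subseteq)=\kappa$. In each of the following cases, no wide $\kappa$-Aronszajn tree is universal under weak embeddings:
\begin{enumerate}
\item $\kappa>\aleph_1$,
\item $\kappa=\aleph_1$ and $SH+MA_{\rm pre}(\omega_1)$ holds,
\item $\kappa=\aleph_1$ and one of the assumptions of Theorem \ref{omegaone} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Case (1) is Theorem \ref{general} for $\theta=\omega$, together with Lemma \ref{cov}(2). Cases (2) and (3) follow from Theorems \ref{fragment} and \ref{omegaone}.
\end{proof}

\begin{corollary}\label{cor}
{\rm (1)} If $\theta^{<\theta}=\theta$, $2\le n<\omega$ and $\theta^{+n}<2^\theta$, then $\TT_{\theta^{+n}}$ has no universal element. In particular, this applies to $\aleph_n$ whenever $\aleph_1<\aleph_n<2^{\aleph_0}$.

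{\rm (2)} Suppose that $0^\sharp$ does not exist, or that the universe is a ccc extension of a model of $GCH$. Then $\TT_\kappa$ has no universal element for any regular $\kappa$ with $\aleph_1<\kappa<2^{\aleph_0}$. If $MA$ holds as well, the same is true for every regular uncountable $\kappa\le2^{\aleph_0}$.
\end{corollary}

\begin{proof}
(1) By Hausdorff's formula, $|\alpha|^{<\theta}<\theta^{+n}$ for all $\alpha<\theta^{+n}$. Apply Theorem \ref{general} and Lemma \ref{cov}(1).

(2) We check that $\cf([\kappa]^{\aleph_0},\subseteq)=\kappa$ for regular $\kappa>\aleph_1$. In a ccc extension of a model of $GCH$, the $\kappa$ many countable subsets of $\kappa$ in the ground model are cofinal. If $0^\sharp$ does not exist, then by Jensen's Covering Theorem (see \cite{Je}) every countable subset of $\kappa$ is included in a constructible bounded subset of $\kappa$ of size $\aleph_1$. There are $\kappa$ such sets, and each has a cofinal family of $\aleph_1$ countable subsets. So Theorem \ref{main}(1) applies. Under $MA$, the case $\kappa=2^{\aleph_0}$ follows from Theorem \ref{kurepa}, and the case $\kappa=\aleph_1<2^{\aleph_0}$ from Theorem \ref{main}(2).
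\end{proof}

\begin{remark}
The lower bounds $\kappa>\aleph_1$ in Theorem \ref{main}(1) and $n\ge2$ in Corollary \ref{cor}(1) are best possible, granted the consistency of a weakly compact cardinal. Indeed, the model of Theorem \ref{con} for $\mu=\aleph_0$ has a universal wide Aronszajn tree, and it satisfies $\aleph_1<2^{\aleph_0}$ by Theorem \ref{kurepa}.

Three questions remain open. We have not removed the assumption $\cf([\kappa]^{\aleph_0},\subseteq)=\kappa$ from Theorem \ref{main}(1), although by Corollary \ref{cor} a counterexample would have to lie above $\aleph_\omega$ and would imply that $0^\sharp$ exists. We do not know whether $SH$ can be dropped from Theorem \ref{main}(2), nor whether $\operatorname{cov}(\mathcal M)>\aleph_1$ can be dropped from Theorem \ref{omegaone}(3).
\end{remark}

\end{document}
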